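\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Conf}{\mathrm{Conf}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{The stable orders of Snaith summands and of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at every odd prime $p$, the order of the identity map of each
summand in Snaith's stable splitting of $\Omega^{2k}S^{2k+m}$, for $m$ odd. In
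weight $pj$ it is $p^{k+v_p(j)}$. At the prime $2$ we determine the order to
within a factor of four. Upper bounds for these orders were given by Silberbush.
We also treat the unordered configuration space of $r$ points in $\R^{2k+1}$,
whose stable order at an odd prime $p\le r$ is $p^{k-1+\floor{\log_p r}}$. As
applications, we bound the torsion in the generalized homology of these loop
spaces, and find the largest odd-primary order of a vector bundle on these
configuration spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a finite spectrum whose homology groups are finite. Then the identity
map of $Y$ has finite order, called the \emph{stable order} of $Y$. This number
annihilates $E_*Y$ and $E^*Y$ for every spectrum $E$, and it is the least number
that does so. It can be much larger than the exponent of the homology. For
instance, the reduced homology of $\RP^{2k}$ is annihilated by $2$, but Toda
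proved the following.

\begin{theorem}[{Toda \cite[Cor.~3 to Thm.~4.3]{Toda}}]
\label{toda}
The stable order of $\RP^{2k}$ is $2^{\phi(2k)}$, where $\phi(d)$ is the number
of integers $1\le i\le d$ with $i\equiv 0,1,2,4 \pmod 8$.
\end{theorem}

Note that $\phi(2k)$ equals $k$ if $k\equiv 0,3\pmod 4$, and $k+1$ otherwise.

The space $\RP^{2k}$ is the first interesting member of two families. First, it
is homotopy equivalent to the space $B_{2k+1,2}$, where $B_{n,r}$ denotes the
space of $r$-element subsets of $\R^n$. Second, it appears in Snaith's splitting
\cite{Snaith}
\[
\Sigma^\infty_+\Omega^nS^{n+m}\simeq\bigvee_{r\ge0}D_{n,r}S^m,
\qquad
D_{n,r}S^m=\Sigma^\infty\Conf_r(\R^n)_+\wedge_{\Sigma_r}(S^m)^{\wedge r},
\]
since $D_{2k,2}S^1\simeq\Sigma^\infty\Sigma\RP^{2k}$. For $n,r\ge2$ with $n$
finite, the summand $D_{n,r}S^m$ has finite homology groups exactly when $n$ is
even and $m$ is odd.

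The problem of finding the stable orders of these summands was studied by Lin
\cite{Lin} for the Brown--Gitler spectra, which are the case $n=2$, and in
general by Silberbush \cite{Silberbush}. Silberbush obtained upper bounds at every
prime. His method is an induction which stabilizes factorizations of power maps:
those of James and Selick \cite{Selick} at $2$, and those of Cohen, Moore and
Neisendorfer \cite{CMN} at odd primes. In this paper we find the exact order at
all odd primes, and the order up to a bounded factor at $2$. We write
$\exp_p(Y)$ for the $p$-adic valuation of the stable order of $Y$.

\begin{theorem}
\label{snaiththm}
Let $k\ge1$ and $r\ge2$, let $m\ge1$ be odd, and put $j=\floor{r/p}$.
\begin{enumerate}[(a)]
\item Let $p$ be odd. If $r\equiv0,1\pmod p$, then
\[ \exp_p(D_{2k,r}S^m)=k+v_p(j). \]
For all other $r$, the spectrum $D_{2k,r}S^m$ is $p$-locally contractible.
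\item Let $p=2$. Then
\[ k+v_2(j)\le\exp_2(D_{2k,r}S^m)\le\phi(2k)+1+v_2(j). \]
\end{enumerate}
\end{theorem}

The same methods apply to the first family.

\begin{theorem}
\label{confthm}
Let $k\ge1$ and $r\ge2$. The stable order of $B_{2k+1,r}$ has no prime factor
greater than $r$. Moreover:
\begin{enumerate}[(a)]
\item If $p\le r$ is odd, then
$\exp_p(\Sigma^\infty B_{2k+1,r})=k-1+\floor{\log_pr}$.
\item We have
$k-1+\floor{\log_2r}\le\exp_2(\Sigma^\infty B_{2k+1,r})\le\phi(2k)+\floor{\log_2r}$.
\end{enumerate}
\end{theorem}

For example, away from $2$ the stable order of the space of $r$ unordered points
in $\R^3$ is $\operatorname{lcm}(1,\dots,r)$. At $2$, both theorems determine the
order to within a factor of two if $k\equiv0,3\pmod4$, and of four otherwise. We
have not determined the remaining factor.

Our odd-primary upper bound uses the same unstable input as Silberbush's, and we
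do not claim that half of Theorem~\ref{snaiththm}(a) as new. We give a short
proof, by differentiating an identity in a convolution ring, which also covers
configuration spaces. At $2$, the factorizations of James and Selick cost about
$2^{3k/2}$. We avoid them, and obtain the correct coefficient of $k$, by using
Segal's proof of the Kahn--Priddy theorem \cite{Segal}.

The main point is the lower bound. Ordinary homology cannot supply it: the
homology of $\Conf_r(\R^n)$ is torsion-free, so the torsion in the homology of
our spectra is annihilated by $r!$ for every $k$. We start instead from a
mod $p^k$ $K$-theory class in weight $p$. Its $j$th power lifts to a class with
coefficients in $\Z/p^{k+v_p(j)}$, as in Browder's work on higher Bocksteins
\cite{Browder}. We show that the lift has full order by comparing with a space
whose $K$-theory has neither torsion nor nilpotents mod $p$. For the Snaith
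summands, this space is the fiber of $\Omega^{2k}S^{2k+m}\to QS^m$. The idea of
approaching the $K$-theory of such spaces through $v_1$-periodic homotopy is due
to Mahowald and Thompson \cite{MT}, and Langsetmo \cite{Langsetmo} used it to
compute the mod $p$ $K$-theory of loop spaces of odd spheres.

Finally, we give two applications. One is an exponent theorem for the generalized
homology of $\Omega^{2k}S^{2k+m}$ (Corollary~\ref{homology}). The other concerns
the orders of vector bundles over configuration spaces
(Corollary~\ref{bundles}), and complements a theorem of Cohen, Cohen, Kuhn and
Neisendorfer \cite{CCKN}.

\subsection*{Notation}
We fix a prime $p$ and write $v_p$ for the $p$-adic valuation. In
Sections~\ref{sec:def}--\ref{sec:lower}, spectra and loop spaces are localized
at $p$. We write $K$ for $p$-complete complex $K$-theory, regarded as
$\Z/2$-graded, and $Q=\Omega^\infty\Sigma^\infty$.

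\section{Definitions}
\label{sec:def}

Fix $2\le n\le\infty$ and $m\ge0$, and abbreviate $D_r=D_{n,r}S^m$. The wedge
$A=\bigvee_{r\ge0}D_r$ is the free $E_n$-ring spectrum on a class
$x\in\pi_mD_1$. It is homotopy commutative, and graded by the \emph{weight} $r$.
We denote multiplication by $x$ by
\[ \sigma\colon D_{r-1}\wedge S^m\to D_r. \]

Let $\xi$ be the vector bundle on $B_{n,r}$ associated to the permutation
representation $\R^r$. Then $D_r$ is the Thom spectrum of $m\xi$, and $\sigma$ is
the map of Thom spectra induced by the map $B_{n,r-1}\to B_{n,r}$ that adds a
distant point. For finite $n$, the space $B_{n,r}$ has the homotopy type of a
finite complex, and $\xi$ has finite structure group. Some multiple of $\xi$ is
therefore stably trivial. Hence, for fixed $n$ and $r$, the spectrum $D_r$ and
the map $\sigma$ are periodic in $m$, up to suspension.

We need Snaith's splitting in the following form; the argument is that of
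\cite{RCohen}.

\begin{lemma}
\label{splitting}
For $m\ge1$ there is an equivalence of $E_n$-rings
$A\simeq\Sigma^\infty_+\Omega^nS^{n+m}$. These equivalences exist for
$1\le n\le\infty$ and are compatible as $n$ varies. The map $A\to A\wedge A$
induced by the diagonal preserves weight.
\end{lemma}
\begin{proof}
By the approximation theorem, $\Omega^nS^{n+m}$ is the free $E_n$-space on the
pointed space $S^m$. Its unreduced suspension spectrum is thus the free
$E_n$-ring on the object $\Sigma^\infty_+S^m\simeq S^0\vee S^m$ under $S^0$, which
is $A$. The diagonal induces a map of $E_n$-rings, which is determined up to
homotopy by the image of $x$. This image is $x\wedge1+1\wedge x$, since the
reduced diagonal of $S^m$ is null. It has weight one, so the map preserves weight.
\end{proof}

Next we recall the homology of $A$.

\begin{proposition}[F.~Cohen \cite{Cohen}]
\label{cohen}
Suppose $2\le n<\infty$ and $n+m$ is odd. Then $H_*(A;\F_p)$ is a free
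graded-commutative algebra (a polynomial algebra, if $p=2$) on $x$ and on classes
of weight divisible by $p$. Consequently:
\begin{enumerate}[(a)]
\item If $p=2$ or $m$ is even, then $\sigma\colon D_{r-1}\wedge S^m\to D_r$ is an
equivalence for $p\nmid r$.
\item If $p$ and $m$ are odd, then $D_r\simeq0$ unless $r\equiv0,1\pmod p$, and
$\sigma$ is an equivalence for $r\equiv1\pmod p$.
\end{enumerate}
\end{proposition}

When $m=0$ we have $D_r=\Sigma^\infty_+B_{n,r}$, and we write $V_{n,r}$ for the
cofiber of $\sigma$. In this case $\sigma$ is split injective \cite{CMT}, also
for $n=\infty$. Thus
\begin{equation}
\label{dold}
\Sigma^\infty B_{n,r}\simeq V_{n,2}\vee\dots\vee V_{n,r}.
\end{equation}

\begin{definition}
Fix $k\ge1$. We consider two cases, and in each we define spectra $Y_j$ for
$j\ge1$.
\begin{enumerate}[(a)]
\item In the \emph{loop space case}, $n=2k$, the integer $m$ is odd, and
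$Y_j=D_{pj}$.
\item In the \emph{configuration case}, $n=2k+1$, $m=0$, and $Y_j=V_{n,pj}$.
\end{enumerate}
\end{definition}

\begin{example}
\label{weightp}
The spectra $Y_1$ are classical. The spectrum $\Sigma^\infty B\Sigma_p$ has a
pair of cells in dimensions $2i(p-1)-1$ and $2i(p-1)$ for each $i\ge1$. For $m$
odd, $D_{\infty,p}S^m$ is the $m$-fold suspension of the stunted spectrum with
the pairs $i\ge(m+1)/2$. The spectrum $M_k=D_{2k,p}S^m$ is the skeleton formed by
the first $k$ of these pairs. Similarly, $V_{2k+1,p}$ is the skeleton of
$\Sigma^\infty B\Sigma_p$ formed by its first $k$ pairs. The known $K$-theory of
projective spaces and lens spaces \cite{Adams,Kambe} gives:
\begin{enumerate}[(a)]
\item $K^0(M_k)=0$ and $K^1(M_k)\simeq\Z/p^k$. The restriction
$K^1(M_{k+1})\to K^1(M_k)$ is surjective.
\item $K_0(V_{2k+1,p})=0$ and $K_1(V_{2k+1,p})\simeq\Z/p^k$. The latter group
injects into $\widetilde K_1(B\Sigma_p)\simeq\Z/p^\infty$.
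\end{enumerate}
\end{example}

Both theorems of the introduction reduce to the following statement.

\begin{theorem}[Main theorem]
\label{main}
In either case, and for all $j\ge1$:
\begin{enumerate}[(a)]
\item If $p$ is odd, then $\exp_p(Y_j)=k+v_p(j)$.
\item If $p=2$, then $k+v_2(j)\le\exp_2(Y_j)\le\phi(2k)+1+v_2(j)$.
\end{enumerate}
\end{theorem}

Indeed, Theorem~\ref{snaiththm} follows by Proposition~\ref{cohen}. By the same
proposition and \eqref{dold}, the spectrum $\Sigma^\infty B_{2k+1,r}$ is the
wedge of the $Y_j$ with $pj\le r$. If $p\le r$, the largest value of $v_p(j)$ in
this range is $\floor{\log_pr}-1$. This gives Theorem~\ref{confthm}.

We prove the upper bounds in Propositions~\ref{upperodd} and~\ref{uppertwo}, and
the lower bounds in Propositions~\ref{lowerconf} and~\ref{lowerloop}.

\section{Upper bounds}
\label{sec:upper}

We begin with odd primes. The unstable input is the following theorem.

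\begin{theorem}[Cohen--Moore--Neisendorfer \cite{CMN}, Neisendorfer \cite{Neisendorfer}]
\label{cmn}
Let $p$ be odd and $l\ge2$. The $p$th power map of $\Omega^2S^{2l+1}$ factors, up
to homotopy, through the double suspension $S^{2l-1}\to\Omega^2S^{2l+1}$.
\end{theorem}

Loop maps commute with power maps. By induction on $k$, it follows that for odd
$m\ge3$ the $p^k$th power map of $\Omega^{2k}S^{2k+m}$ factors through the
inclusion of $S^m$. Looping once more, for even $m\ge2$ the $p^k$th power map of
$\Omega^{2k+1}S^{2k+1+m}$ factors through the inclusion of $\Omega S^{m+1}$.

\begin{proposition}
\label{upperodd}
If $p$ is odd, then $p^kj\cdot\id_{Y_j}=0$ in both cases.
\end{proposition}
\begin{proof}
Let $m\ge2$, and let $n\in\{2k,2k+1\}$ be such that $n+m$ is odd. We claim that
\begin{equation}
\label{factors}
p^kj\cdot\id_{D_{pj}}\ \text{ factors through }\
\sigma\colon D_{pj-1}\wedge S^m\to D_{pj}.
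\end{equation}

Let $\mathcal E=\prod_{r\ge0}[D_r,D_r]$ be the group of weight-preserving
self-maps of $A$. Write $\mu$ and $\Delta$ for the product and the diagonal of
$A\simeq\Sigma^\infty_+\Omega^nS^{n+m}$. By Lemma~\ref{splitting}, the convolution
\[ f*g=\mu\circ(f\wedge g)\circ\Delta \]
makes $\mathcal E$ a complete graded ring, with unit $\id_{D_0}$. It is
commutative, because $\mu$ is homotopy commutative and $\Delta$ is cocommutative.
Let $e=(\id_{D_r})_{r\ge0}\in\mathcal E$. Then $e$ is a unit, and $e^{*N}$ is the
map induced by the $N$th power map of $\Omega^nS^{n+m}$.

Let $J\subset\mathcal E$ consist of the elements whose component of weight zero
vanishes, and whose other components factor through $\sigma$. It is a homogeneous
ideal, by the associativity of $\mu$. By Proposition~\ref{cohen}, it contains all
of $[D_r,D_r]$ when $p\nmid r$. Hence $\mathcal E/J$ is concentrated in weights
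divisible by $p$, and has a derivation $\partial$ which is multiplication by $j$
in weight $pj$.

By Theorem~\ref{cmn}, the map $e^{*p^k}$ factors through
$\Sigma^\infty_+\Omega S^{m+1}\to A$, for either parity of $m$. By
Lemma~\ref{splitting}, this last map is the wedge of the maps
$x^r\colon S^{mr}\to D_r$, and these factor through $\sigma$ for $r\ge1$. Thus
$e^{*p^k}=1$ in $\mathcal E/J$. Differentiating, we get
\[ p^k\,e^{*(p^k-1)}*\partial e=0, \]
and so $p^k\partial e=0$. The component of this equation in weight $pj$ is
\eqref{factors}. By periodicity in $m$, \eqref{factors} also holds for $m=0,1$.

In the loop space case $D_{pj-1}\simeq0$, by Proposition~\ref{cohen}(b), so we
are done. In the configuration case, \eqref{factors} shows that $p^kj$ annihilates
the projection $D_{pj}\to Y_j$, and this projection has a section.
\end{proof}

For the rest of this section, let $p=2$. For a finite complex $Z$, let $\pi^0(Z)$
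be its unreduced stable cohomotopy ring. A finite covering $S\to Z$ defines a
class $[S]\in\pi^0(Z)$, the transfer of $1$. Let
\[ S_r=\Conf_r(\R^n)/\Sigma_{r-1}\to B_{n,r} \]
be the tautological $r$-fold covering. The proof of the next lemma is Segal's
argument for the Kahn--Priddy theorem \cite{Segal}; compare the treatment of
$\xi$ in \cite{CCKN}.

\begin{lemma}
\label{cover}
If $2\le n\le2k+1$, then $2^{\phi(2k)}([S_r]-r)=0$ in $\pi^0(B_{n,r})_{(2)}$.
\end{lemma}
\begin{proof}
For a finite covering $S\to Z$, let $O(S)$ and $P(S)$ be the coverings formed by
the ordered and the unordered pairs of distinct points in each fiber. The
assignment
\[ S\mapsto1+[S]t+[P(S)]t^2\in\pi^0(Z)[t]/t^3 \]
takes disjoint unions to products. By the Barratt--Priddy--Quillen theorem, it
extends from coverings to all of $\pi^0(Z)$ \cite{Segal}. That is, $P$ extends to
a natural operation on $\pi^0$ with $P(a+b)=P(a)+P(b)+ab$. The operation
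\[ \nu(a)=a^2-2P(a) \]
is then natural and additive, and fixes the integers.

If $Z$ is connected, the reduced group $\widetilde\pi^0(Z)$ is finite, and we
claim that $\nu$ is nilpotent on its $2$-primary part. If $Z$ is a wedge of
spheres, then products of reduced classes vanish. In that case $P$ is additive on
$\widetilde\pi^0(Z)$ and $\nu=-2P$, so the claim is clear. The general case
follows by induction over the skeleta of $Z$. In particular, $\nu-1$ is injective
on $\widetilde\pi^0(Z)_{(2)}$.

Since $S\times_ZS=S\sqcup O(S)$, we have
\[ (\nu-1)([S_r]-r)=[O(S_r)]-2[P(S_r)]. \]
The right side is the transfer, along $P(S_r)\to B_{n,r}$, of $\delta-2$, where
$\delta\in\pi^0(P(S_r))$ is the class of the double covering $O(S_r)\to P(S_r)$.
This double covering is pulled back from $S^{2k}\to\RP^{2k}$, along the map that
sends a pair of points to the direction of the line through them. By
Theorem~\ref{toda}, $2^{\phi(2k)}(\delta-2)=0$, and the lemma follows.
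\end{proof}

Let $T_r$ be the Thom spectrum of $m\xi$ over $S_r$, and let
$\pi\colon T_r\to D_r$ be the projection.

\begin{lemma}
\label{marked}
Suppose $2\le n<\infty$ and $n+m$ is odd. Then $2\pi=2\sigma\circ\rho$ for some
map $\rho\colon T_r\to D_{r-1}\wedge S^m$.
\end{lemma}
\begin{proof}
Let $A'$ be the free $E_n$-ring on two classes $x,y$ of degree $m$. Then $T_r$ is
the summand of $A'$ of weight $r-1$ in $x$ and weight one in $y$. The map $\pi$ is
the restriction of the $E_n$-ring map $A'\to A$ that sends both generators to $x$.

The fiber of $\Sigma^\infty_+\Conf_2(\R^n)\to S^0$ is a sphere $S^{n-1}$, on which
the transposition has degree $(-1)^n$. This sphere defines the Browder bracket, a
natural biadditive operation of degree $n-1$ on the homotopy groups of an
$E_n$-ring. By symmetry, $[x,x]=(-1)^{n+m}[x,x]$, so $2[x,x]=0$. Put $b_0=y$ and
$b_{i+1}=[x,b_i]$. Multiplication by these classes gives a map
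\begin{equation}
\label{brackets}
\bigvee_{i=0}^{r-1}D_{r-1-i}\wedge S^{m+i(m+n-1)}\to T_r.
\end{equation}

By \cite{Cohen}, $H_*(A';\F_2)$ is a polynomial algebra on the basic Browder
brackets of $x$ and $y$, together with certain iterated Dyer--Lashof operations
on them. These operations double both weights, and the basic brackets of weight
one in $y$ are the $b_i$. Hence the part of $H_*(A';\F_2)$ of weight one in $y$ is
the free $H_*(A;\F_2)$-module on the $b_i$, and \eqref{brackets} is an
equivalence.

On the summand $i=0$, the map $\pi$ is $\sigma$. On the summand $i\ge1$, it is
multiplication by $[x,[x,\dots,[x,x]\dots]]$, which is annihilated by $2$. We may
thus take $\rho$ to be the projection to the summand $i=0$.
\end{proof}

\begin{proposition}
\label{uppertwo}
If $p=2$, then $2^{\phi(2k)+1}j\cdot\id_{Y_j}=0$ in both cases.
\end{proposition}
\begin{proof}
Let $r=2j$. The ring $\pi^0(B_{n,r})$ acts on the Thom spectrum $D_r$ through the
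Thom diagonal. The class $[S_r]$ acts as the transfer $\tau\colon D_r\to T_r$
followed by $\pi$. Since $\phi(2k)\ge1$, Lemmas~\ref{cover} and~\ref{marked} give
\[ 2^{\phi(2k)}r\cdot\id_{D_r}=2^{\phi(2k)}\pi\tau=2^{\phi(2k)}\sigma\rho\tau. \]
In the configuration case this suffices, since $Y_j$ is the cofiber of the split
injection $\sigma$.

In the loop space case, we check that $2\sigma=0$. By Proposition~\ref{cohen}(a),
multiplication by $x$ is an equivalence $D_{r-2}\wedge S^m\to D_{r-1}$. This
identifies $\sigma$ with multiplication by $x^2$ on $D_{r-2}$. As $m$ is odd and
$A$ is homotopy commutative, $2x^2=0$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

In this section $p$ is any prime. To prove that $\exp_p(Y_j)\ge s$, it is enough
to find an element of order $p^s$ in $K_0(Y_j;\Z/p^s)$ or in $K^0(Y_j;\Z/p^s)$. We
construct these elements from powers of a class of weight $p$.

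We use the following facts about the $K$-module $K/p^s$; see \cite{ArakiToda}
and \cite[\S3]{Strickland}. It has a homotopy associative and unital product over
$K$. For this product, the Bockstein $\beta\colon K/p^s\to\Sigma K\to\Sigma K/p^s$
is a derivation. The product differs from its opposite by a map that factors
through $\beta\wedge\beta$.

By a \emph{$K$-algebra} we mean a commutative monoid $R$ in the homotopy category
of $K$-modules. We put $R/p^s=R\wedge_KK/p^s$. If $\pi_*R$ is torsion-free and
concentrated in even degrees, then $\pi_0(R/p^s)=\pi_0(R)/p^s$ as rings.

\begin{lemma}
\label{powers}
Let $f\colon R\to R'$ be a map of $K$-algebras, where $\pi_*R'$ is torsion-free
and concentrated in even degrees. Let $y\in\pi_0(R/p^k)$ and $j\ge1$, and put
$s=k+v_p(j)$. Then there is a class $y_j\in\pi_0(R/p^s)$ such that
\[ f(y_j)\equiv f(y)^j\pmod p. \]
If $R$ is a wedge or product of weight summands, compatibly with its
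multiplication, and $y$ has weight $w$, then we may take $y_j$ of weight $wj$.
\end{lemma}
\begin{proof}
We first show that for any $a\ge1$ and $z\in\pi_0(R/p^a)$, the class $z^p$ lifts
to $\pi_0(R/p^{a+1})$. Since $\beta^2=0$, the classes $z$ and $\beta z$ commute.
Hence
\[ \beta(z^p)=p\,z^{p-1}\beta z. \]
The obstruction to lifting $z^p$ is the image of $\beta(z^p)$ in $\pi_{-1}(R/p)$.
This group is a module over $\pi_0(K/p)=\F_p$, so the obstruction vanishes.

Now write $j=p^vj'$ with $p\nmid j'$. Start with $y^{j'}$, and then $v$ times in
succession take the $p$th power and lift it. The result is $y_j$. In the graded
situation each lift can be replaced by its component in the relevant weight.
\end{proof}

We treat the configuration case first, as it is simpler.

\begin{proposition}
\label{lowerconf}
In the configuration case, $\exp_p(Y_j)\ge k+v_p(j)$.
\end{proposition}
\begin{proof}
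Let $R=K\wedge A$, and let $R'$ be the $p$-completion of
$K\wedge\bigvee_r\Sigma^\infty_+B\Sigma_r$. Let $f\colon R\to R'$ be induced by
the maps $B_{n,r}\to B_{\infty,r}=B\Sigma_r$. By a theorem of Hodgkin
\cite{Hodgkin} (see also \cite[Ch.~IX]{BMMS}), $\pi_*R'$ is even and
torsion-free, and
\[ \pi_0(R'/p)\simeq\F_p[x,x_1,x_2,\dots], \]
where $x_i$ has weight $p^i$. Thus $K_*(V_{\infty,r};\Z/p)$ is the part of
$\F_p[x_1,x_2,\dots]$ of weight $r$. It is concentrated in even degrees, so
$K_0(V_{\infty,r};\Z/p^s)$ is a free $\Z/p^s$-module for each $s$.

By Example~\ref{weightp}(b), there is a class
$y\in\widetilde K_0(B_{n,p};\Z/p^k)$ whose integral Bockstein has order $p^k$ in
$\widetilde K_1(B\Sigma_p)$. The mod $p$ reduction of $f(y)$ is therefore a
nonzero reduced class of weight $p$. It follows that $f(y)\equiv cx_1$ modulo
$(p,x)$, with $c\ne0$.

Let $s=k+v_p(j)$, and let $y_j\in K_0(B_{n,pj};\Z/p^s)$ be given by
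Lemma~\ref{powers}. Its image in $K_0(V_{\infty,pj};\Z/p^s)$ reduces mod $p$ to
$c^jx_1^j\ne0$, and so has order $p^s$. Its image in $K_0(Y_j;\Z/p^s)$ then has
order $p^s$ as well.
\end{proof}

In the loop space case this argument fails, since the $K$-theory of $QS^m$ is an
exterior algebra when $m$ is odd. We use cup products instead. Put
$X=\Omega^{2k}S^{2k+m}$, and consider the fiber sequence
\[ F\to X\to QS^m. \]
We need three known results.

\begin{enumerate}[(i)]
\item Let $N\ge3$ be odd. The $i$th layer of the Goodwillie tower of the identity
at $S^N$ is contractible unless $i$ is a power of $p$, and the $p$th layer is
$\Omega^\infty\Sigma^{-1}D_{\infty,p}S^N$. The map from $S^N$ to the $p$th stage
of the tower is an isomorphism on rational and on $v_1$-periodic homotopy groups
(Arone--Mahowald \cite{AM}; see also \cite{AD}).
\item A $2$-connected map of nilpotent spaces which is an isomorphism on rational
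and on $v_1$-periodic homotopy groups is a $K$-theory equivalence (Bousfield
\cite{BousfieldTel}; in this form, \cite[Prop.~3.4]{BHM}).
\item Let $E$ be a $2$-connected spectrum with $K^0(E)\simeq\Z_p$ and $K^1(E)=0$.
Then $K^1(\Omega^\infty E)=0$, and $K^0(\Omega^\infty E)$ is a power series ring
$\Z_p[[a_0,a_1,\dots]]$, the free $p$-adic $\theta$-ring on one generator
(Bousfield \cite{BousfieldLambda}; see also \cite{Kuhn}).
\end{enumerate}

\begin{lemma}
\label{reduced}
Let $m$ be odd and sufficiently large. Then $K^1(F)=0$, the ring $K^0(F)$ is
torsion-free, and $K^0(F)/p$ has no nonzero nilpotent elements.
\end{lemma}
\begin{proof}
Put $N=2k+m$ and $E=\Sigma^{-2k-1}D_{\infty,p}S^N$. The space $F$ is the $2k$-fold
loop space of the fiber of $S^N\to QS^N$. By (i), there is a map
$F\to\Omega^\infty E$ which is an isomorphism on rational and $v_1$-periodic
homotopy groups. Both spaces are highly connected, so by (ii) it is a $K$-theory
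equivalence. Passing to the limit in Example~\ref{weightp}(a), we see that
$K^*(D_{\infty,p}S^N)$ is a copy of $\Z_p$ in odd degree. Hence (iii) applies to
$E$.
\end{proof}

Recall that $M_k=D_{2k,p}S^m$. By Example~\ref{weightp}(a), we can choose
$y\in K^0(M_k;\Z/p^k)$ whose integral Bockstein generates $K^1(M_k)$. Using
Lemma~\ref{splitting}, we regard $y$ as a class on $X$. Let $\bar y$ be its
reduction mod $p$.

\begin{lemma}
\label{nonzero}
Let $m$ be odd and sufficiently large. Then the restriction of $\bar y$ to
$K^0(F;\Z/p)$ is nonzero.
\end{lemma}
\begin{proof}
The integral Bockstein identifies $K^0(M_k;\Z/p)$ with the subgroup of order $p$
in $K^1(M_k)$, and $\bar y$ is a generator. The surjection
$\Z/p^{k+1}\to\Z/p^k$ vanishes on elements of order $p$, so $\bar y$ does not
extend over $M_{k+1}$. Let $C$ be the cofiber of $M_k\to M_{k+1}$. Then the
coboundary of $\bar y$ is nonzero in $K^1(C;\Z/p)$.

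Let $W$ be the cofiber of $X\to QS^m$. By the compatibility in
Lemma~\ref{splitting}, we have a map $C\to\Sigma^\infty W$. By the previous
paragraph, the coboundary $\delta\bar y\in\widetilde K^1(W;\Z/p)$ is nonzero on
$C$.

The spectrum $C$ has dimension at most $pm+(p-1)(2k+1)$. The reduced homology of
$W$ lies in weights at least $p$, so $F$ is $(pm-2)$-connected. As $QS^m$ is
$(m-1)$-connected, the Blakers--Massey theorem shows that the natural map
$\Sigma F\to W$ is $(pm+m-1)$-connected. For large $m$, the map
$C\to\Sigma^\infty W$ therefore lifts to $\Sigma^\infty\Sigma F$. Hence
$\delta\bar y$ is nonzero on $\Sigma F$. By naturality of the coboundary, its
pullback to $\Sigma F$ is, up to sign, the suspension of $\bar y|_F$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}.

\begin{proposition}
\label{lowerloop}
In the loop space case, $\exp_p(Y_j)\ge k+v_p(j)$.
\end{proposition}
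\begin{proof}
Let $s=k+v_p(j)$. We show that $K^0(D_{pj};\Z/p^s)$ has an element of order $p^s$.
The bundle $2\xi$ has a complex structure. By the Thom isomorphism, this group is
unchanged when $m$ is replaced by $m+2$, so we may assume that $m$ is large.

Let $R$ and $R'$ be the function spectra from $\Sigma^\infty_+X$ and
$\Sigma^\infty_+F$ to $K$, and let $f\colon R\to R'$ be the restriction. By
Lemma~\ref{splitting}, $R$ is a product of weight summands, and the cup product
respects weight. By Lemma~\ref{reduced}, we may apply Lemma~\ref{powers} to $y$.
We obtain $y_j\in K^0(D_{pj};\Z/p^s)$ such that
\[ f(y_j)\in K^0(F)/p^s \]
reduces mod $p$ to $(\bar y|_F)^j$. This power is nonzero, by
Lemmas~\ref{reduced} and~\ref{nonzero}. Since $K^0(F)$ is torsion-free, $f(y_j)$
has order $p^s$. Hence so does $y_j$.
\end{proof}

\section{Applications}

We first note that the $p$-torsion exponent in the generalized homology of our
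loop spaces, beyond the bottom cell, grows at most logarithmically with the
degree. The bound does not depend on the homology theory. It applies, for
example, to stable homotopy and to all bordism theories.

\begin{corollary}
\label{homology}
Let $E$ be a connective spectrum, let $k\ge1$, and let $m\ge1$ be odd. The group
$E_d(\Omega^{2k}S^{2k+m},S^m)_{(p)}$ vanishes for $d<pm$. For $d\ge pm$ it is
annihilated by $p^{k-1+\floor{\log_p(d/m)}}$ if $p$ is odd, and by
$2^{\phi(2k)+\floor{\log_2(d/m)}}$ if $p=2$.
\end{corollary}
\begin{proof}
The group is the sum of the $E_d(D_{2k,r}S^m)_{(p)}$ for $r\ge p$. The $r$th
spectrum has no cells below dimension $rm$, so only $r\le d/m$ contributes. For
these $r$ we have $v_p(\floor{r/p})\le\floor{\log_p(d/m)}-1$. Now apply
Theorem~\ref{snaiththm}.
\end{proof}

Next we consider vector bundles. By the \emph{order} of a bundle we mean the order
of its class in reduced integral $K$-theory, real or complex as appropriate.
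Cohen, Cohen, Kuhn and Neisendorfer \cite{CCKN} showed that, for an odd prime
$p\le r$, the order of $\xi$ on $B_{2k+1,r}$ has $p$-part $p^k$. Once $r\ge p^2$,
other representations of $\Sigma_r$ give bundles of larger order.

\begin{corollary}
\label{bundles}
Let $k\ge1$, let $p\le r$ be an odd prime, and put $s=k-1+\floor{\log_pr}$. The
$p$-part of the order of any real or complex vector bundle on $B_{2k+1,r}$
divides $p^s$. It equals $p^s$ for the flat bundle associated to some irreducible
complex representation of $\Sigma_r$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{confthm}. For the second, let $pj$
be the largest power of $p$ not exceeding $r$, so that $s=k+v_p(j)$. Take the
class $y_j$ from the proof of Proposition~\ref{lowerconf}, and subtract a multiple
of the class of a point to make it reduced. This does not change its image in the
$K$-theory of $V_{\infty,pj}$. Let
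$z\in\widetilde K_0(B_{2k+1,r};\Z/p^s)$ be its image under stabilization. The map
$B\Sigma_{pj}\to B\Sigma_r$ is stably split injective, so $z$ has order $p^s$ in
$K_0(B\Sigma_r;\Z/p^s)$.

This last group is free over $\Z/p^s$, with dual $K^0(B\Sigma_r;\Z/p^s)$. By
Atiyah's completion theorem \cite{Atiyah}, the dual is generated by the classes
of representations. There is therefore an irreducible representation $U$ such
that
\[ \langle U-\dim U,\,z\rangle=\langle U,z\rangle \]
is a unit in $\Z/p^s$. The order of $U-\dim U$ on $B_{2k+1,r}$ is then divisible
by $p^s$.
\end{proof}

\end{document}
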